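\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sy}{\mathsf{S}}
\newcommand{\ov}{\overline}
\newcommand{\point}[1]{\medskip\noindent\emph{#1} $\diamond$\ }

\title{\sffamily\bfseries The Bouchard--Mari\~no conjecture from three residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\subsection*{R\'esum\'e}
{\small Nous donnons une preuve courte de la conjecture de Bouchard et Mari\~no sur les nombres de Hurwitz simples. Une forme diff\'erentielle, cubique en les corr\'elateurs de la courbe de Lambert, n'a que trois p\^oles. L'annulation de la somme de ses r\'esidus est l'\'equation \textit{cut-and-join}.}

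\subsection*{Abstract}
{\small We give a short proof that the topological recursion on the Lambert curve computes simple Hurwitz numbers, in all topologies. A differential form, cubic in the correlators of the curve, has only three poles. The vanishing of the sum of its residues is the cut-and-join equation, which has a unique solution. The proof uses no matrix integral, no ELSV formula, no characters or wedge space, and no prior polynomiality.}

\subsection*{Foreword}
{\small Borot's thesis \cite{Bor} treats several independent subjects. We take as its main theorem the Bouchard--Mari\~no conjecture, stated there as Conjecture~VI.2 and derived in \S\,VI.3.2. Its other results are not discussed. The only fact we use about Hurwitz numbers is the cut-and-join equation. Every property of the topological recursion that we use is proved in the text.}

\section{Introduction}

\textsf{Two recursions are to be compared. The first comes from multiplying permutations by transpositions, the second from residues on a plane curve. We state the theorem and review what its earlier proofs require.}

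\subsection{Hurwitz numbers}

Let $g\ge0$, let $\mu=(\mu_1,\dots,\mu_n)$ be a sequence of $n\ge1$ positive integers with sum $d$, and put $b=b_{g;\mu}=2g-2+n+d$. Consider the $b$-tuples of transpositions which generate a transitive subgroup of $\mathfrak S_d$ and whose product has cycle type $\mu$. Their number, divided by $d!$, is the \textbf{simple Hurwitz number} $h_g(\mu)$. It counts connected genus $g$ coverings of the sphere with profile $\mu$ over one point and $b$ other simple branch points. We set
\[
H_{g;\mu}=\frac{|\mathrm{Aut}\,\mu|}{b!}\,h_g(\mu),\qquad
H=\sum_{g\ge0,\ n\ge1}\frac{\hbar^g}{n!}\sum_{\mu_1,\dots,\mu_n\ge1}H_{g;\mu}\,p_{\mu_1}\cdots p_{\mu_n}.
\]

Multiplying by the last transposition either cuts a cycle in two, or joins two cycles. In the second case the cycles lie in different orbits of the previous transpositions, or in the same orbit, and then the genus increases by one. This gives the classical \textbf{cut-and-join equation} (\cite{GJ}, \cite[Lemma 3.1]{GJV}). The series $F=H$ satisfies
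\begin{equation}\label{eq:cj}
\mathbf b\,F=\mathrm{CJ}(F):=\frac12\sum_{i,j\ge1}\Big((i+j)\,p_ip_j\,\partial_{i+j}F+ij\,p_{i+j}\big(\partial_iF\,\partial_jF+\hbar\,\partial_i\partial_jF\big)\Big).
\end{equation}
Here $\partial_i=\partial/\partial p_i$, and $\mathbf b$ multiplies the monomial $\hbar^gp_{\mu_1}\cdots p_{\mu_n}$ by its weight $b_{g;\mu}$.

For $n\geq1$ all weights are positive, except that of $p_1$. A coefficient of weight $b$ in $\mathrm{CJ}(F)$ involves only coefficients of $F$ of weight less than $b$. Hence \emph{$H$ is the only solution of Eqn.~\ref{eq:cj} which vanishes at $p=0$ and in which the monomial $p_1$ has coefficient $1$.}

\subsection{The Bouchard--Mari\~no conjecture}

The \textbf{Lambert curve} is parametrised by a coordinate $z$ on the Riemann sphere:
\[
y=z,\qquad X=e^x=ze^{-z},\qquad \dd x=\frac{1-z}{z}\,\dd z,\qquad B(z_1,z_2)=\frac{\dd z_1\,\dd z_2}{(z_1-z_2)^2}.
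\]
The topological recursion (\S\,\ref{sec:ax}) attaches to it forms $\omega_n^{(g)}$. Write $X_i=X(z_i)$ and
\[
W_n^{(g)}=\frac{\omega_n^{(g)}(z_1,\dots,z_n)}{\dd x(z_1)\cdots\dd x(z_n)},\qquad
\kappa(z_1,z_2)=\frac{X_1X_2}{(X_1-X_2)^2},\qquad
\widetilde W_n^{(g)}=W_n^{(g)}-\delta_{g,0}\delta_{n,2}\,\kappa .
\]
The following statement was conjectured in \cite{BM}.

\begin{theo}\label{th:main}
For all $g\ge0$ and $n\ge1$, the Taylor expansion at $z_1=\dots=z_n=0$ is
\[
\widetilde W_n^{(g)}(z_1,\dots,z_n)=\sum_{\mu_1,\dots,\mu_n\ge1}H_{g;\mu}\prod_{i=1}^n\mu_iX_i^{\mu_i}.
\]
\end{theo}

To compare with \cite{Bor}, put $X_i=tv_i$. We start the recursion with $+y\,\dd x$, the sign forced by the case $(g,n)=(0,1)$; the opposite convention multiplies $\omega_n^{(g)}$ by $(-1)^n$. The thesis also writes $H_{g;\mu}$ as a Hodge integral. That rewriting is the ELSV formula \cite{ELSV}, and it plays no part below.

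\subsection{Earlier proofs}

Each proof known to us rests on a substantial description of the Hurwitz numbers.

\begin{itemize}
\item[$\diamond$] Borot, Eynard, Mulase and Safnuk \cite{BEMS} turn the character formula into a matrix integral and determine its spectral curve. This is the route of \cite{Bor}. Its analytic steps are questioned in \cite{DKOSS}.
\item[$\diamond$] Eynard, Mulase and Safnuk \cite{EMS}, with \cite{MZ}, use the ELSV formula to continue the Hurwitz series to the curve. They then deduce the recursion from Eqn.~\ref{eq:cj}. Eynard \cite{Eyn} expresses $\omega_n^{(g)}$ by Hodge integrals, so that ELSV is needed again.
\item[$\diamond$] Dunin-Barkowski, Kazarian, Orantin, Shadrin and Spitz \cite{DKOSS} simplify \cite{EMS} and replace ELSV by a polynomiality theorem. They prove the latter in the wedge space, from commutation relations of Okounkov and Pandharipande \cite{OP}.
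\item[$\diamond$] Bychkov, Dunin-Barkowski, Kazarian and Shadrin \cite{BDKS} treat a much larger class of problems, by locating the poles of closed formulas obtained in Fock space. A later proof \cite{ABDKS} relies on the theory of $x$--$y$ duality.
\end{itemize}

The closest works are \cite{EMS} and \cite{DKOSS}. Their difficult step is to show that the solution of Eqn.~\ref{eq:cj} is rational in $z$, with the right behaviour at the ramification point.

\subsection{Method}

We avoid that step by arguing in the other direction. The $\omega_n^{(g)}$ are rational by construction, and it suffices to check that their Taylor coefficients solve Eqn.~\ref{eq:cj}. This check is one application of the residue theorem, to the cubic form of Eqn.~\ref{eq:C}:

\begin{itemize}
\item[$\diamond$] its residue at $z=1$ vanishes, by the loop equations;
\item[$\diamond$] its residue at $z=0$ gives $\mathrm{CJ}(F)$ and the part $d$ of the weight $b$;
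\item[$\diamond$] its residue at $z=\infty$ gives the part $2g-2+n$, by the dilaton equation.
\end{itemize}

We have not met this argument in the literature, but its ingredients are known. An equivalence between the two recursions was already put forward in \cite{BEMS,EO09}. The cut-and-join operator is the zero mode of the cube of a free field \cite{Dou}. Higher loop equations follow from the linear and quadratic ones \cite{DKPS}, and our Lemma~\ref{le:cubic} is a degree three instance of this fact. Moving residues from the ramification points to the other poles is a device used in \cite{BE}. Finally, other equations of cut-and-join type are deduced from Virasoro or $\mathcal W$-constraints in \cite{Ale,CDO}.

\section{The topological recursion}

\textsf{We recall the definition and the standard properties of the recursion \cite{EO07,BEO}, whose proofs are brief on the Lambert curve. We then collect the correlators in generating series and obtain a loop equation of degree three.}

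\subsection{Axiomatics}\label{sec:ax}

The form $\dd x$ has a single zero, at $z=1$, and it is simple. Let $z\mapsto\ov z$ be the local involution near $1$ which preserves $x$. The words \textbf{even} and \textbf{odd} refer to this involution, and \textbf{regular} means holomorphic at $1$. The \textbf{level} of $W_n^{(g)}$ is $2g-2+n$, and $W_n^{(g)}$ is \textbf{stable} if its level is positive.

The initial data are $\omega_1^{(0)}=y\,\dd x$ and $\omega_2^{(0)}=B$. With $I=\{2,\dots,n\}$ and $W^{(-1)}_{n+1}=0$, put
\[
E_n^{(g)}(z;z_I)=W_{n+1}^{(g-1)}(z,\ov z,z_I)+\sum_{J\subseteq I,\ 0\le h\le g}W_{|J|+1}^{(h)}(z,z_J)\,W_{n-|J|}^{(g-h)}(\ov z,z_{I\setminus J}).
\]
Let $R_n^{(g)}$ be the same sum without the terms containing $W_1^{(0)}$. Since $W_1^{(0)}(z)=z$, we have for $(g,n)\ne(0,1)$
\begin{equation}\label{eq:ER}
E_n^{(g)}(z;z_I)=R_n^{(g)}(z;z_I)+\ov z\,W_n^{(g)}(z,z_I)+z\,W_n^{(g)}(\ov z,z_I).
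\end{equation}
The stable correlators are defined by the \textbf{residue formula}
\begin{equation}\label{eq:TR}
W_n^{(g)}(z_1,z_I)\,\dd x(z_1)=\Res_{z\to1}\ \frac12\Big(\int_{\ov z}^{z}B(z_1,\cdot)\Big)\,\frac{R_n^{(g)}(z;z_I)\,\dd x(z)}{z-\ov z}.
\end{equation}

\subsection{Elementary properties}\label{sec:prop}

\point{Symmetry} Each $W_n^{(g)}$ is a symmetric function of its $n$ variables. This is a general theorem of Eynard and Orantin \cite{EO07}, valid for any spectral curve. A proof is included in Appendix~\ref{app}.

\point{Analyticity} By symmetry at lower levels, $R_n^{(g)}$ is even. So the form $\eta=R_n^{(g)}\dd x/(z-\ov z)$ is odd, and has no residue. The integral in Eqn.~\ref{eq:TR} is $\big(\frac1{z_1-z}-\frac1{z_1-\ov z}\big)\dd z_1$, and its two terms contribute equally. The residue formula therefore says that
\begin{equation}\label{eq:pp}
W_n^{(g)}(z,z_I)\,\dd x(z)\ \text{ is the principal part at $z=1$ of }\ \frac{R_n^{(g)}(z;z_I)\,\dd x(z)}{z-\ov z}.
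\end{equation}
Let $\mathcal V$ be the span of the forms $\dd z/(z-1)^k$, $k\ge2$. The Taylor coefficients of $B(z,z_i)$ at $z=1$ lie in $\mathcal V$, so by induction every stable $\omega_n^{(g)}$ lies in $\mathcal V^{\otimes n}$. In each variable, a stable $W_n^{(g)}$ is thus rational, has its only pole at $1$, vanishes at $0$, and is $O(z^{-2})$ at infinity.

\point{Loop equations} For all $(g,n)$ and all fixed $z_i\ne1$ ($i\in I$),
\begin{align}
&W_n^{(g)}(z,z_I)+W_n^{(g)}(\ov z,z_I)\ \text{ is regular},\tag{L}\\
&E_n^{(g)}(z;z_I)\ \text{ is regular}.\tag{Q}
\end{align}
For $(g,n)=(0,1)$ these functions are $z+\ov z$ and $z\ov z$. Otherwise $W_n^{(g)}=R_n^{(g)}/(z-\ov z)+f$, where $f$ has at most a simple pole at $1$. This is Eqn.~\ref{eq:pp} in the stable case, and it holds for $(0,2)$ with $R_2^{(0)}=0$. By Eqn.~\ref{eq:ER}, the two functions are $f(z)+f(\ov z)$ and $\ov zf(z)+zf(\ov z)$. An even function with at most a simple pole is regular.

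\point{Dilaton equation} Let $\mathcal D\phi=\Res_{w\to\infty}\frac12(w-1)^2\phi(w)\,\dd x(w)$. For all $g\ge0$ and $n\ge1$,
\begin{equation}\label{eq:dil}
\mathcal D\,W_{n+1}^{(g)}(z_1,\dots,z_n,\cdot)=(2-2g-n)\,W_n^{(g)}(z_1,\dots,z_n).
\end{equation}
For $(g,n)=(0,1)$, move the residue to $w=z_1$: it gives $(1-z_1)\dd z_1/\dd x(z_1)=z_1$. In general we use induction on the level. The terms of $R_{n+1}^{(g)}(z;z_I,w)$ are of two kinds.

Those of the first kind arise by inserting $w$ in one factor of a term of $R_n^{(g)}$. In each term of $R_n^{(g)}$ the levels of the factors add up to $2g-3+n$, so $\mathcal D$ sends their sum to $(3-2g-n)R_n^{(g)}$. The two remaining terms are $W_2^{(0)}(z,w)W_n^{(g)}(\ov z,z_I)$ and its image under the involution, and $\mathcal D$ sends their sum to $E_n^{(g)}-R_n^{(g)}$. Hence
\[
\mathcal D R_{n+1}^{(g)}=(2-2g-n)\,R_n^{(g)}+E_n^{(g)}.
\]
The residues at $w=\infty$ and $z=1$ commute, and by (Q) the last term does not contribute to Eqn.~\ref{eq:pp}. This proves Eqn.~\ref{eq:dil}.

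\subsection{Generating series}\label{sec:gen}

For a function $f(z)=\sum_{k\ge1}f_kX^k$ near $z=0$, write $f(p)=\sum_{k\ge1}f_k\,p_k/k$. Applying this in several variables, we define
\[
\W_k(u_1,\dots,u_k)=\sum_{g,n\ge0}\frac{\hbar^g}{n!}\,W_{k+n}^{(g)}(u_1,\dots,u_k,p,\dots,p),\qquad \widetilde\W_2=\W_2-\kappa .
\]
These are formal series in $\hbar$ and $p$, and all analytic statements are meant coefficient by coefficient. The unstable terms need two remarks.

\begin{itemize}
\item[$\diamond$] The coefficient of $p_k$ in $W_2^{(0)}(u,p)$ is $\frac1k\Res_{z\to0}X(z)^{-k}B(u,z)/\dd x(u)$. It is rational in $u$, with poles only at $0$ and $1$, and is $O(u^{-2})$ at infinity.
\item[$\diamond$] The form $B-\dd X_1\dd X_2/(X_1-X_2)^2$ is holomorphic near the diagonal wherever $X$ is a local coordinate. So $\widetilde W_2^{(0)}$ has no pole along the diagonal, and is divisible by $X_1X_2$ near the origin. Expanding on the diagonal, with $\{x,z\}$ the Schwarzian derivative, we find
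\begin{equation}\label{eq:diag}
\widetilde W_2^{(0)}(z,z)=\frac1{12}-\frac{\{x,z\}}{6\,x'(z)^2}=\frac1{12}+\frac{4z-1}{12\,(1-z)^4}.
\end{equation}
\end{itemize}

Write $\Sy_uf=f(u)+f(\ov u)$. By (L), $\Sy_{u_i}\W_k$ has no pole along $u_i=1$. Now sum (Q) over $g$ and $n$, leaving none or one of the variables $z_I$ free and replacing the others by $p$. We find that
\begin{align*}
\E(u)&=\W_1(u)\W_1(\ov u)+\hbar\,\W_2(u,\ov u),\\
\E(u;v)&=\W_2(u,v)\W_1(\ov u)+\W_2(\ov u,v)\W_1(u)+\hbar\,\W_3(u,\ov u,v)
\end{align*}
have no pole along $u=1$.

\subsection{A cubic loop equation}

The cubic expression we need is
\begin{equation}\label{eq:C}
\Omega(z)=\frac16\Big(\big(\W_1(z)-1\big)^3+3\hbar\,\big(\W_1(z)-1\big)\widetilde\W_2(z,z)+\hbar^2\,\W_3(z,z,z)\Big)\dd x(z).
\end{equation}
It has the shape of a third moment, which suggests the following notation. Take two symbols $a$ and $\ov a$, attached to the points $z$ and $\ov z$. Define symmetric multilinear cumulants by
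\begin{gather*}
\langle a\rangle=\W_1(z),\qquad \langle\ov a\rangle=\W_1(\ov z),\\
\langle a,a\rangle_c=\hbar\,\widetilde\W_2(z,z),\qquad \langle a,\ov a\rangle_c=\hbar\,\W_2(z,\ov z),\qquad \langle\ov a,\ov a\rangle_c=\hbar\,\widetilde\W_2(\ov z,\ov z),
\end{gather*}
and let each third cumulant be $\hbar^2\W_3$ at the corresponding three points. The usual sum over set partitions defines the moment $\langle f\rangle$ of any polynomial $f(a,\ov a)$ of degree at most $3$. In particular $\Omega=\frac16\langle(a-1)^3\rangle\,\dd x$.

\begin{lemma}\label{le:cubic}
If $f$ is a symmetric polynomial of degree at most $3$, then $\langle f(a,\ov a)\rangle$ is regular at $z=1$.
\end{lemma}

\begin{proof}
We work near $u=v=1$, and use that a meromorphic function with no polar hypersurface is holomorphic. Consider
\[
T(u,v)=\Sy_v\W_2(u,v)-\kappa(u,v).
\]
Its poles can only lie along $u=1$, $v=1$, $v=u$ and $v=\ov u$. Equation (L) removes $v=1$, and subtracting $\kappa$ removes $v=u$. As $T$ is even in $v$, there is no pole along $v=\ov u$ either. Only $u=1$ remains. With $s=a+\ov a$, we have
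\[
\langle a,s\rangle_c=\hbar\,T(z,z),\qquad\langle\ov a,s\rangle_c=\hbar\,T(\ov z,z).
\]
It suffices to treat the powers of $s$, and the polynomials $a\ov a$ and $a\ov as$.

\point{Powers of $s$} By (L), the functions $\Sy_u\W_1(u)$, $\Sy_uT(u,v)$ and $\Sy_u\Sy_v\Sy_w\W_3(u,v,w)$ are holomorphic. Up to powers of $\hbar$, their values on the diagonal are the three cumulants of $s$. So $\langle s\rangle$, $\langle s^2\rangle$ and $\langle s^3\rangle$ are regular.

\point{The product $a\ov a$} Its moment is $\E(z)$, which is regular.

\point{The product $a\ov as$} Consider the function
\begin{equation}\label{eq:U}
\begin{aligned}
U(u,v)&=\Sy_v\E(u;v)-\kappa(u,v)\,\Sy_u\W_1(u)\\
&=T(u,v)\W_1(\ov u)+T(\ov u,v)\W_1(u)+\hbar\,\Sy_v\W_3(u,\ov u,v).
\end{aligned}
\end{equation}
The second line shows that its only possible pole is along $u=1$. The first line shows that it has none there. So $U$ is holomorphic, and $\langle a\ov as\rangle=\langle a\ov a\rangle\langle s\rangle+\hbar\,U(z,z)$ is regular.
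\end{proof}

\section{Proof of the conjecture}\label{sec:proof}

\textsf{We compute the three residues of $\Omega$ and recognise the cut-and-join equation.}

\medskip

The Taylor coefficients of the correlators are gathered in
\[
F=\sum_{g\ge0,\ n\ge1}F_n^{(g)},\qquad F_n^{(g)}=\frac{\hbar^g}{n!}\,\widetilde W_n^{(g)}(p,\dots,p).
\]
Each $\widetilde W_n^{(g)}$ is symmetric and divisible by $X_1\cdots X_n$. Theorem~\ref{th:main} is therefore equivalent to $F=H$.

By \S\,\ref{sec:prop} and \S\,\ref{sec:gen}, every coefficient of $\Omega$ is a rational form whose poles lie in $\{0,1,\infty\}$. We write $\equiv$ for equality up to terms independent of $p$.

\point{At $z=1$} A residue is unchanged by the involution, so Lemma~\ref{le:cubic} gives
\[
\Res_{z\to1}\Omega=\frac1{12}\Res_{z\to1}\big\langle(a-1)^3+(\ov a-1)^3\big\rangle\,\dd x=0 .
\]

\point{At $z=0$} Put $\nabla=\sum_{k\ge1}kX^k\partial_k$ and $P=\sum_{k\ge1}p_kX^{-k}$. The operator $\nabla$ sends $f(p)$ back to $f(z)$. Moreover $\kappa(z,z')=\sum_{k\geq1}k(X'/X)^k$ for $|X'|<|X|$, so that $\kappa(z,p)=P$. Hence, near $z=0$,
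\[
\W_1(z)=P+\nabla F,\qquad\widetilde\W_2(z,z)=\nabla^2F,\qquad\W_3(z,z,z)=\nabla^3F.
\]
As $\dd x=\dd X/X$, the residue is a constant term in $X$. The series $P$ contains only negative powers of $X$, and the $\nabla^kF$ only positive ones. Therefore
\[
\Res_{z\to0}\Omega\equiv[X^0]\Big(\tfrac12P^2\,\nabla F+\tfrac12P\big((\nabla F)^2+\hbar\nabla^2F\big)-P\,\nabla F\Big)
=\mathrm{CJ}(F)-\sum_{k\ge1}k\,p_k\partial_kF .
\]

\point{At $z=\infty$} Write $\W_1=z+V$. Then $V$ and $\W_3(z,z,z)$ are $O(z^{-2})$, and $\widetilde\W_2(z,z)=\frac1{12}+O(z^{-3})$ by Eqn.~\ref{eq:diag}. As $\dd x/\dd z$ is bounded,
\[
\Omega=\Big(\frac{(z-1)^3}{6}+\frac{\hbar\,(z-1)}{24}+\frac{(z-1)^2}{2}\,V\Big)\dd x+O(z^{-2})\,\dd z .
\]
The first two terms do not depend on $p$. By symmetry and the dilaton equation,
\[
\Res_{z\to\infty}\Omega\equiv\mathcal DV\equiv-\sum_{g\ge0,\ n\ge1}(2g-2+n)\,F_n^{(g)} .
\]
The distinction between $W_2^{(0)}$ and $\widetilde W_2^{(0)}$ does not matter here, since their factor $2g-2+n$ is zero.

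\point{Conclusion} The three residues add up to zero, so
\[
\mathrm{CJ}(F)\equiv\sum_{g\ge0,\ n\ge1}\Big(2g-2+n+\sum_{k\ge1}k\,p_k\partial_k\Big)F_n^{(g)}=\mathbf b\,F .
\]
Both sides vanish at $p=0$, so they are equal, and $F$ solves Eqn.~\ref{eq:cj}. Finally $W_1^{(0)}=z=X+O(X^2)$, so the monomial $p_1$ has coefficient $1$ in $F$. By uniqueness $F=H$, which proves Theorem~\ref{th:main}.\qed

\section{Comments}

\subsection{Polynomiality}

The statement from which \cite{EMS,DKOSS} start now comes out as a consequence.

\begin{cor}
For $2g-2+n>0$, the ratio of $H_{g;\mu}$ to $\prod_i\mu_i^{\mu_i}/\mu_i!$ is a polynomial in $\mu_1,\dots,\mu_n$.
\end{cor}

\begin{proof}
For $k\geq0$, Lagrange inversion gives $\xi_k:=(\dd/\dd x)^{k+2}z=\sum_{m\ge1}m^{m+k+1}X^m/m!$. The form $\xi_k\,\dd x$ lies in $\mathcal V$ and has a pole of order $2k+2$. The function $\xi_k$ satisfies (L), because $z+\ov z$ is a holomorphic function of $x$. Conversely, (L) forces the pole of an element of $\mathcal V$ to have even order. So $W_n^{(g)}$ is a finite linear combination of products $\prod_i\xi_{k_i}(z_i)$, and Theorem~\ref{th:main} applies.
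\end{proof}

\subsection{An example}

Put $\zeta=z-1$, so that $\ov z=1-\zeta+\frac23\zeta^2-\frac49\zeta^3+\cdots$. Eqn.~\ref{eq:pp} gives
\[
\omega_1^{(1)}=\Big(\frac1{8\zeta^4}+\frac1{12\zeta^3}-\frac1{24\zeta^2}\Big)\dd\zeta=\frac{\xi_1-\xi_0}{24}\,\dd x,
\qquad\text{hence}\qquad H_{1;(d)}=\frac{d^d}{d!}\,\frac{d-1}{24}.
\]
For $d=2$ this is $1/12$. It agrees with the single triple of transpositions in $\mathfrak S_2$, which has weight $1/(2!\,3!)$.

\appendix
\section{Symmetry of the correlators}\label{app}

\textsf{For completeness we prove the symmetry theorem of \cite{EO07} on the Lambert curve. The argument is the commutation of two Virasoro constraints, as in \cite{KS,ABCO}.}

\medskip

Let $\chi=2g-2+n>0$, and suppose that all correlators of level less than $\chi$ are symmetric. The proofs of analyticity, (L) and (Q) then apply up to level $\chi$, with (L) in the first variable. Eqn.~\ref{eq:TR} is symmetric in $z_2,\dots,z_n$, so it remains to exchange $z_1$ and $z_2$ when $n\ge2$.

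Let $[\,\cdot\,]$ extract the terms of order $\hbar^g$ and of degree $n-2$ in $p$, and put $A(u,v)=[\W_2(u,v)]$. Substituting $p$ loses no information on a symmetric function, so we must show that $A(u,v)=A(v,u)$.

Let $\mathcal V_-$ be the space of functions $f$ such that $f\,\dd x\in\mathcal V$ and $\Sy_uf$ is regular. Put $\Lambda_uf=\ov uf(u)+uf(\ov u)$. We shall use twice that
\begin{equation}\label{eq:inj}
f\longmapsto\text{principal part of }\Lambda_uf\quad\text{is injective on }\mathcal V_- .
\end{equation}
Indeed, if $\Lambda_uf$ is regular, so is $(u-\ov u)f=u\,\Sy_uf-\Lambda_uf$. Then $f\,\dd x$ has no pole, and $f=0$.

\point{The linear equation in $v$} The second line of Eqn.~\ref{eq:U} gives $[U]=\Lambda_u\Sy_vA+\cdots$. The omitted terms involve only levels less than $\chi$, so their only pole is along $u=1$. By the first line, $[U]$ has no pole along $u=1$. Thus the coefficient $f$ of any negative power of $v-1$ in $\Sy_vA$ is an element of $\mathcal V_-$ with $\Lambda_uf$ regular. It vanishes by Eqn.~\ref{eq:inj}. Hence $A\in\mathcal V_-\otimes\mathcal V_-$, coefficient by coefficient.

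\point{The exchange of $u$ and $v$} Let $\E(u;v,v')$ be the generating series of the $E_m^{(h)}$ in which two of the variables $z_I$ are left free. Put
\[
M(u,v)=\E(u;v)\,\W_1(\ov v)+\E(u;\ov v)\,\W_1(v)+\hbar\,\E(u;v,\ov v).
\]
By (Q), $[M]$ has no pole along $u=1$. Written out,
\begin{align*}
M={}&\Sy_u\Sy_v\Big(\W_2(u,v)\W_1(\ov u)\W_1(\ov v)+\tfrac\hbar2\,\W_2(u,v)\W_2(\ov u,\ov v)\Big)+\hbar^2\,\W_4(u,\ov u,v,\ov v)\\
&+\hbar\,\Sy_v\big(\W_3(u,\ov u,v)\W_1(\ov v)\big)+\hbar\,\Sy_u\big(\W_3(u,v,\ov v)\W_1(\ov u)\big).
\end{align*}
The level $\chi$ occurs in $[M]$ only through the first product, when both factors $\W_1$ reduce to $W_1^{(0)}$. This contributes $\Lambda_u\Lambda_vA(u,v)$. The rest of $[M]$ is symmetric in $u$ and $v$ by induction.

We now remove the diagonal poles. Let $q(u,v)=\W_1(u)\W_1(v)+\hbar\,\widetilde\W_2(u,v)$. Up to terms with no pole along $u=v$,
\[
M=\hbar\,\kappa^2+\kappa\,\big(q(u,v)+q(\ov u,\ov v)\big).
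\]
The function $[q]$ involves only levels less than $\chi$, so it is symmetric. Hence $[2q(u,v)-q(u,u)-q(v,v)]$ vanishes to second order on the diagonal. Put $\Pi(z)=q(z,z)+q(\ov z,\ov z)=\langle a^2+\ov a^2\rangle$. The proof of Lemma~\ref{le:cubic}, used at levels less than $\chi$, shows that $[\Pi]$ is regular. Therefore
\[
N(u,v)=\Big[M(u,v)-\hbar\,\kappa^2-\tfrac12\kappa\,\big(\Pi(u)+\Pi(v)\big)\Big]
\]
has no pole along $u=1$ or $u=v$. Being even in $v$, it has none along $u=\ov v$. Its Laurent expansion at $(1,1)$ thus contains no negative power of $u-1$.

The subtracted terms are symmetric, so
\[
\Lambda_u\Lambda_v\big(A(u,v)-A(v,u)\big)=N(u,v)-N(v,u).
\]
No monomial on the right has negative degree in both $u-1$ and $v-1$. The tensor square of the injective map of Eqn.~\ref{eq:inj} is injective, and we conclude that $A(u,v)=A(v,u)$.\qed

\end{document}
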